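\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=red]{hyperref}
\newcommand{\eps}{\varepsilon}
\newcommand{\rd}{\mathbb{R}^d}
\newcommand{\D}{\mathcal{D}_\delta}
\newcommand{\A}{\mathcal{A}_\delta}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\title[Logarithmic stability for advection-diffusion equations]{A short proof of the logarithmic stability estimate for advection-diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of two theorems of Navarro-Fern\'andez, Schlichting and Seis. The first is their stability estimate, in a Kantorovich--Rubinstein distance with logarithmic cost, for advection-diffusion equations with Sobolev velocity fields. We derive it by testing the equation with an exponentially weighted solution of the backward heat equation. No optimal plans or Kantorovich potentials are used, and the distance is never differentiated. The second is well-posedness for velocity fields with integrable vorticity, where an elementary kernel bound replaces the theory of singular integrals.
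\end{abstract}

\maketitle

\section{Introduction}

A quantity such as heat or dye, carried by a fluid with velocity $u$ and spreading with diffusivity $\kappa>0$, evolves according to
\begin{equation}\label{eq:AD}
\left\{
\begin{array}{rcll}
\partial_t\theta+\nabla\cdot(u\theta)&=&\kappa\Delta\theta&\quad\text{in }(0,T)\times\rd,\\
\theta(0,\cdot)&=&\theta^0&\quad\text{in }\rd.
\end{array}
\right.
\end{equation}
In fluid dynamics, $u$ often fails to be Lipschitz. The renormalization theory of DiPerna and Lions \cite{DL} still gives uniqueness and continuous dependence for Sobolev fields, but it gives no rates.

Rates for the associated flows were found by Crippa and De Lellis \cite{CDL}, who controlled the logarithm of the distance between two trajectories by the maximal function of $\nabla u$. Brenier, Otto and Seis \cite{BOS} and Seis \cite{Seis17} carried this idea over to densities by means of the Kantorovich--Rubinstein distance
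\begin{equation}\label{eq:primal}
\D(\rho)=\inf_{\pi\in\Pi(\rho^+,\rho^-)}\iint c_\delta(|x-y|)\,d\pi(x,y),
\qquad c_\delta(r)=\log\Bigl(1+\frac r\delta\Bigr).
\end{equation}
Here $\delta>0$, $\rho\in L^1(\rd)$, and $\Pi(\rho^+,\rho^-)$ is the set of nonnegative measures on $\rd\times\rd$ with marginals $\rho^+dx$ and $\rho^-dy$. The value $+\infty$ is allowed; it occurs in particular if $\int\rho\ne0$. The distance between two signed densities is $\D(\theta_1,\theta_2)=\D(\theta_1-\theta_2)$.

Navarro-Fern\'andez, Schlichting and Seis \cite{NSS} proved a stability estimate for \eqref{eq:AD} in this distance which is linear in the perturbations of velocity and diffusivity. It underlies the analysis of finite volume schemes in \cite{NS}. Building on \cite{BC,CNSS}, they also proved well-posedness for velocities with integrable vorticity. Related estimates of Li and Luo \cite{LL} and of Li and Mu \cite{LM} allow variable diffusion matrices. Those concern probability solutions, and they rest on the superposition principle and on couplings of stochastic differential equations. For signed solutions, with no bound on $\nabla\cdot u$, the proof of the estimate in \cite{NSS} is the only one we know.

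The aim of this paper is to give a simpler one. The idea is that, for every $h>0$, a solution $\rho$ of \eqref{eq:AD} satisfies
\begin{equation}\label{eq:idea}
\partial_t\rho-\kappa\Delta\rho+\frac1h\rho=\frac1h\bigl(\rho-h\nabla\cdot(u\rho)\bigr).
\end{equation}
By Duhamel's formula, $\rho(t)$ is therefore an average of heat evolutions of $\rho(0)$ and of the expression $\rho-h\nabla\cdot(u\rho)$ at earlier times. To first order in $h$, that expression is the image of $\rho$ under the Euler step $x\mapsto x+hu(x)$. The heat evolution does not increase $\D$, and the effect of an Euler step on $\D$ can be read off from the triangle inequality.

\medskip

\emph{Notation and conventions:} We abbreviate $L^r((0,T);L^p(\rd))$ to $L^r(L^p)$, and similarly for other spaces. The exponent conjugate to $p$ is $p'$, and $f^\pm=\max\{\pm f,0\}$. Spatial integrals without a domain extend over $\rd$, and $\fint$ denotes an average. The class $C_b^\infty$ consists of the smooth functions that are bounded together with each derivative. We write $a\lesssim b$ for $a\le Cb$ with a constant $C$ that never depends on $\delta$.

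\medskip

\emph{Plan of the paper:} Section~\ref{s:results} states the two theorems, and Section~\ref{s:compare} compares their proofs with earlier ones. Section~\ref{s:tools} collects what we need about $\D$ and about distributional solutions. Theorem~\ref{thm:1} is proved in Section~\ref{s:stab} and Theorem~\ref{thm:2} in Section~\ref{s:uniq}.

\section{Main results}\label{s:results}

The main result is the following form of \cite[Theorem 1]{NSS}.

\begin{theorem}\label{thm:1}
Let $p,q\in(1,\infty]$ with $1/p+1/q\le1$. Let $u_1\in L^1(W^{1,p})$, $u_2\in L^1(L^p)$ and $\kappa_1,\kappa_2>0$. For $i=1,2$, let $\theta_i\in L^\infty(L^1\cap L^q)$ be a distributional solution of \eqref{eq:AD} with velocity $u_i$, diffusivity $\kappa_i$ and datum $\theta_i^0\in L^1\cap L^q$, and suppose that $\nabla\theta_2\in L^1(L^1)$. Then, for every $\delta>0$,
\begin{equation}\label{eq:main}
\begin{split}
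\sup_{0\le t\le T}\D(\theta_1(t),\theta_2(t))
&\le\D(\theta_1^0,\theta_2^0)+C_{d,p}\|\nabla u_1\|_{L^1(L^p)}\|\theta_1-\theta_2\|_{L^\infty(L^{p'})}\\
&\quad+\frac{\|\theta_2\|_{L^\infty(L^{p'})}\|u_1-u_2\|_{L^1(L^p)}+|\kappa_1-\kappa_2|\,\|\nabla\theta_2\|_{L^1(L^1)}}{\delta}.
\end{split}
\end{equation}
\end{theorem}

Since $1\le p'\le q$, the $L^{p'}$ norms are bounded by the norms in $L^1\cap L^q$. Hence \eqref{eq:main} gives the estimate as it is written in \cite{NSS},
\[
\sup_{0\le t\le T}\D(\theta_1(t),\theta_2(t))\lesssim\D(\theta_1^0,\theta_2^0)+1+\frac{\|u_1-u_2\|_{L^1(L^p)}+|\kappa_1-\kappa_2|\,\|\nabla\theta_2\|_{L^1(L^1)}}{\delta}.
\]
As there, the constant depends only on $d$, $p$, $\|\nabla u_1\|_{L^1(L^p)}$ and the $L^\infty(L^1\cap L^q)$ norms of the solutions. In particular, it is uniform in the diffusivities. No moments of the data and no regularity of $\theta_1$ are required. If $\kappa_1=\kappa_2$, the proof does not use the hypothesis on $\nabla\theta_2$ either.

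The second result concerns velocity fields whose components have the form
\begin{equation}\label{eq:BS}
u_i=k_i*\omega_i,\qquad\omega_i\in L^1(L^1),\qquad i=1,\dots,d,
\end{equation}
where each kernel is a function in $C^1(\rd\setminus\{0\})$ with
\begin{equation}\label{eq:k}
|k_i(x)|+|x|\,|\nabla k_i(x)|\lesssim|x|^{1-d}.
\end{equation}
The model is the Biot--Savart law. As in \cite{NSS}, the convolution is taken in space with the locally integrable function $k_i$. We write $u=k*\omega$ for short.

\begin{theorem}\label{thm:2}
Assume \eqref{eq:BS} and \eqref{eq:k}, and let $\theta^0\in L^1\cap L^\infty$. Then \eqref{eq:AD} has at most one distributional solution in $L^\infty(L^1\cap L^\infty)$. If moreover $(\nabla\cdot u)^-\in L^1(L^\infty)$ and $\int|x||\theta^0|\,dx<\infty$, then such a solution exists, and it satisfies $\nabla\theta\in L^1(L^1)$.
\end{theorem}

This contains \cite[Theorem 2]{NSS}. The bounds on $\nabla^2k$, the cancellation condition on $\nabla k$ and the space-time weak $L^p$ bound on $u$ assumed there play no role here, and uniqueness holds with no condition on $\nabla\theta$.

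\section{On the relation to earlier proofs}\label{s:compare}

\emph{The stability estimate.} The proof in \cite{NSS} has three main steps. It first shows that the distance is absolutely continuous in time and expresses its derivative through a Kantorovich potential. It then treats advection by identifying the gradient of that potential along an optimal plan. Finally, as the potential is only Lipschitz, it treats diffusion by a finite difference approximation of the Laplacian, following \cite{FP}. The first and last steps use the $W^{1,1}$ regularity of both solutions.

Here these steps are replaced by one smooth test function, Taylor's formula and Gronwall's argument. Apart from basic real analysis, we use two textbook results, both also used in \cite{NSS}: Kantorovich--Rubinstein duality and the Hardy--Littlewood maximal inequality. Our argument needs $\kappa_1>0$ to control the Taylor remainder, but $\kappa_1$ leaves no trace in the constant.

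\medskip

\emph{The uniqueness result.} For integrable vorticities, \cite{NSS} follows \cite{CNSS}. It combines the weak $L^1$ estimates of Bouchut and Crippa \cite{BC} for maximal functions of singular integrals with interpolation between weak Lebesgue spaces and with optimal maps for concave costs. Lemma~\ref{lem:kernel} replaces all three. It uses the representation \eqref{eq:BS} of $u$ itself, and we make no claim about the larger class of fields in \cite{BC}.

\medskip

\emph{Ideas taken from elsewhere.} Bounding difference quotients by maximal functions and integrating against a transport plan comes from \cite{CDL,BOS,Seis17}. Collecting the perturbations in a flux is done in \cite{Seis17}. Translation invariance of the cost is what makes diffusion harmless in \cite{NSS} as well. Natile, Peletier and Savar\'e \cite{NPS} estimate transport costs by evolving dual test functions backward in time, in the case of monotone drifts. Adding $\rho/h$ to both sides, as in \eqref{eq:idea}, is familiar from the uniformization of Markov chains and from Wild's treatment of the Boltzmann equation \cite{Wild}. The kernel $K_\delta$ of Section~\ref{s:uniq}, and the splitting into a good and a small part, were used for $W^{1,1}$ fields by Jabin \cite{Jabin} and Seis \cite{Seis17}. Our contribution is the combination of \eqref{eq:idea} with the Euler step, and the observation that Jabin's argument applies directly to \eqref{eq:BS}.

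\section{Kantorovich--Rubinstein distances and distributional solutions}\label{s:tools}

Since $c_\delta$ is increasing and concave with $c_\delta(0)=0$, the cost $c_\delta(|x-y|)$ is a metric on $\rd$. The Kantorovich--Rubinstein theorem \cite[Theorem 1.14]{Villani} states that, if $\int\rho=0$, then $\D(\rho)$ is the supremum of $\int\zeta\rho\,dx$ over all $\zeta\in L^1(|\rho|dx)$ with
\begin{equation}\label{eq:modulus}
|\zeta(x)-\zeta(y)|\le c_\delta(|x-y|)\qquad\text{for all }x,y\in\rd.
\end{equation}
Truncating the values of $\zeta$ preserves \eqref{eq:modulus}, and so does convolution with a probability density. Therefore
\begin{equation}\label{eq:dual}
\D(\rho)=\sup_{\zeta\in\A}\int\zeta\rho\,dx,\qquad
\A=\{\zeta\in C_b^\infty(\rd):\ \zeta\text{ satisfies \eqref{eq:modulus}}\}.
\end{equation}
If $\int\rho\neq0$, both sides are infinite, because $\A$ contains the constants.

Let $P_\tau=e^{\kappa\tau\Delta}$ be the heat semigroup. Its kernel is a probability density whose derivative in any unit direction has $L^1$ norm $(\pi\kappa\tau)^{-1/2}$. As $c_\delta(r)\le r/\delta$, we have for $\zeta\in\A$ and $\tau>0$
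\begin{equation}\label{eq:heat}
P_\tau\zeta\in\A,\qquad|\nabla P_\tau\zeta|\le\frac1\delta,\qquad|\nabla^2P_\tau\zeta|\le\frac1{\delta\sqrt{\pi\kappa\tau}},
\end{equation}
where the Hessian is measured in the operator norm.

We next estimate the effect of an Euler step.

\begin{lemma}\label{lem:euler}
Let $u:\rd\to\rd$ and $g:\rd\to[0,\infty]$ be measurable, with
\begin{equation}\label{eq:g}
|u(x)-u(y)|\le(\delta+|x-y|)\bigl(g(x)+g(y)\bigr)\qquad\text{for all $x,y$ outside a null set.}
\end{equation}
Then, for all $\rho\in L^1(\rd)$, $\zeta\in\A$ and $h>0$,
\[
\int\zeta\bigl(x+hu(x)\bigr)\rho(x)\,dx\le\D(\rho)+h\int g|\rho|\,dx.
\]
\end{lemma}

\begin{proof}
Put $X(x)=x+hu(x)$. By \eqref{eq:g},
\[
\delta+|X(x)-X(y)|\le(\delta+|x-y|)\bigl(1+hg(x)+hg(y)\bigr).
\]
Divide by $\delta$, take logarithms, and use \eqref{eq:modulus} and $\log(1+r)\le r$:
\[
\zeta(X(x))-\zeta(X(y))\le c_\delta(|x-y|)+hg(x)+hg(y).
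\]
This holds almost everywhere for any plan in $\Pi(\rho^+,\rho^-)$, since the marginals are absolutely continuous. Integrate against the plan and take the infimum.
\end{proof}

Finally, we recall the weak formulation. Let $q>1$ and $J\in L^1(L^1)$, and let $\rho\in L^\infty(L^1\cap L^q)$ be a distributional solution of $\partial_t\rho+\nabla\cdot J=\kappa\Delta\rho$ with datum $\rho^0$. As usual, $\rho(t)$ denotes the representative that is weakly-$*$ continuous from $[0,T]$ to $L^q$. Then, for every $t\in[0,T]$,
\begin{equation}\label{eq:weak}
\int\phi(t)\rho(t)\,dx=\int\phi(0)\rho^0\,dx+\int_0^t\!\!\int\bigl[(\partial_s\phi+\kappa\Delta\phi)\rho+\nabla\phi\cdot J\bigr]\,dx\,ds
\end{equation}
for all $\phi\in C_c^\infty([0,t]\times\rd)$. Because $\rho$ and $J$ are integrable, a spatial cutoff and dominated convergence extend \eqref{eq:weak} to all $\phi\in C_b^\infty([0,t]\times\rd)$.

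\section{Stability for Sobolev velocity fields: Proof of Theorem \ref{thm:1}}\label{s:stab}

Both theorems rest on the following estimate.

\begin{proposition}\label{prop}
Let $\kappa,\delta>0$ and $q>1$. Let $\rho\in L^\infty(L^1\cap L^q)$ be a distributional solution of
\begin{equation}\label{eq:flux}
\partial_t\rho+\nabla\cdot(u\rho+F)=\kappa\Delta\rho,\qquad\rho(0)=\rho^0,
\end{equation}
with $u\rho,F\in L^1(L^1)$. Let $g\ge0$ be a measurable function on $(0,T)\times\rd$ such that $u(t,\cdot)$ and $g(t,\cdot)$ satisfy \eqref{eq:g} for almost every $t$. Then, for every $t\in[0,T]$,
\[
\D(\rho(t))\le\D(\rho^0)+\int_0^t\!\!\int\Bigl(g|\rho|+\frac{|F|}\delta\Bigr)\,dx\,ds.
\]
\end{proposition}

\begin{proof}
We may assume that $u$ is bounded. Indeed, the nearest-point projection $u_n$ of $u$ onto the closed ball of radius $n$ still satisfies \eqref{eq:g}. Equation \eqref{eq:flux} holds with $u_n$ and $F_n=F+(u-u_n)\rho$, and $F_n\to F$ in $L^1(L^1)$ by dominated convergence.

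Set $D(t)=\D(\rho(t))$ and $a(t)=\int(g|\rho|+|F|/\delta)\,dx$. Replacing $T$ by the time in question, we may assume that $D(0)$ and $\int_0^Ta\,dt$ are finite. By \eqref{eq:dual} and \eqref{eq:weak}, $D$ is a supremum of continuous functions, hence measurable. It is also bounded: the choice $\phi(s)=P_{t-s}\zeta$ with $\zeta\in\A$ in \eqref{eq:weak} gives $D(t)\le D(0)+\delta^{-1}\|u\rho+F\|_{L^1(L^1)}$.

Now fix $h>0$, $t\in[0,T]$ and $\zeta\in\A$, and write $\zeta_s=P_{t-s}\zeta\in\A$. With the test function $\phi(s)=e^{-(t-s)/h}\zeta_s$, for which $\partial_s\phi+\kappa\Delta\phi=\phi/h$, identity \eqref{eq:weak} reads
\begin{equation}\label{eq:identity}
\int\zeta\rho(t)\,dx=e^{-t/h}\!\int\zeta_0\rho^0\,dx+\int_0^te^{-(t-s)/h}\!\int\Bigl[\frac{\zeta_s+hu\cdot\nabla\zeta_s}{h}\,\rho+\nabla\zeta_s\cdot F\Bigr]dx\,ds.
\end{equation}
By Taylor's formula, $\zeta_s+hu\cdot\nabla\zeta_s$ differs from $\zeta_s(x+hu)$ by at most $\frac12h^2|u|^2\|\nabla^2\zeta_s\|_{L^\infty}$. So Lemma~\ref{lem:euler} and \eqref{eq:heat} bound the last spatial integral in \eqref{eq:identity}, for almost every $s$, by
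\[
\frac{D(s)}h+a(s)+\frac{Bh}{\sqrt{\pi(t-s)}},\qquad\text{where }B=\frac{\|u\|_{L^\infty}^2\|\rho\|_{L^\infty(L^1)}}{2\delta\sqrt\kappa}.
\]
Since $\int_0^\infty e^{-\tau/h}(\pi\tau)^{-1/2}\,d\tau=\sqrt h$, taking the supremum over $\zeta$ yields
\[
D(t)\le Y(t):=e^{-t/h}D(0)+\int_0^te^{-(t-s)/h}\Bigl(\frac{D(s)}h+a(s)\Bigr)ds+Bh^{3/2}.
\]
The function $Y$ is absolutely continuous, and almost everywhere
\[
Y'=\frac{D-Y}h+a+B\sqrt h\le a+B\sqrt h.
\]
Hence $D(t)\le Y(t)\le D(0)+\int_0^ta\,ds+B\sqrt h\,(h+t)$. Let $h\to0$.
\end{proof}

For a Sobolev field, $g$ is provided by the maximal function $Mf(x)=\sup_{r>0}\fint_{B_r(x)}|f|$. The Hardy--Littlewood inequality \cite[Chapter I, Theorem 1]{Stein} states that $\|Mf\|_{L^p}\le C_{d,p}\|f\|_{L^p}$ for $1<p\le\infty$. The next lemma is classical, see \cite{Haj}; we include the proof for completeness.

\begin{lemma}\label{lem:max}
If $x$ and $y$ are Lebesgue points of $u\in W^{1,1}_{\mathrm{loc}}(\rd)$, then
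\[
|u(x)-u(y)|\le2^d|x-y|\bigl(M|\nabla u|(x)+M|\nabla u|(y)\bigr).
\]
\end{lemma}

\begin{proof}
Let $r=|x-y|>\eps>0$. For smooth $u$, and then by approximation in $W^{1,1}_{\mathrm{loc}}$,
\[
\fint_{B_1(0)}|u(x+rz)-u(x+\eps z)|\,dz\le\int_\eps^r\fint_{B_s(x)}|\nabla u|\,dz\,ds.
\]
Letting $\eps\to0$ gives $\fint_{B_r(x)}|u-u(x)|\le rM|\nabla u|(x)$, and likewise at $y$. Now average $|u(x)-u(y)|\le|u(x)-u(z)|+|u(z)-u(y)|$ over $z\in B_{r/2}(\frac{x+y}2)\subset B_r(x)\cap B_r(y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
The difference $\rho=\theta_1-\theta_2$ solves \eqref{eq:flux} with
\[
u=u_1,\qquad\kappa=\kappa_1,\qquad F=(u_1-u_2)\theta_2-(\kappa_1-\kappa_2)\nabla\theta_2.
\]
By H\"older's inequality, $u_1\rho\in L^1(L^1)$, and $\|F\|_{L^1(L^1)}$ is at most the numerator in \eqref{eq:main}. By Lemma~\ref{lem:max}, condition \eqref{eq:g} holds with $g=2^dM|\nabla u_1|$. The inequalities of H\"older and Hardy--Littlewood give
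\[
\int_0^T\!\!\int g|\rho|\,dx\,dt\le C_{d,p}\|\nabla u_1\|_{L^1(L^p)}\|\rho\|_{L^\infty(L^{p'})}.
\]
Proposition~\ref{prop} now yields \eqref{eq:main}.
\end{proof}

\section{Well-posedness for integrable vorticities: Proof of Theorem \ref{thm:2}}\label{s:uniq}

By \eqref{eq:k}, $k\in L^1+L^\infty$. Hence the integrals in \eqref{eq:BS} converge absolutely almost everywhere, and $u\in L^1(L^1)+L^1(L^\infty)$. In particular, $u\theta\in L^1(L^1)$ whenever $\theta\in L^\infty(L^1\cap L^\infty)$.

Condition \eqref{eq:g} passes through convolutions, so it is enough to check it on the kernel.

\begin{lemma}\label{lem:kernel}
Let $k$ satisfy \eqref{eq:k}, and put $K_\delta(x)=|x|^{1-d}(\delta+|x|)^{-1}$. Then, for $x,y\ne0$,
\[
|k(x)-k(y)|\lesssim(\delta+|x-y|)\bigl(K_\delta(x)+K_\delta(y)\bigr).
\]
\end{lemma}

\begin{proof}
By symmetry, let $|x|\le|y|$. Use the bound on $\nabla k$ along the segment from $x$ to $y$ if $|x-y|\le|x|/2$, and the bound on $k$ otherwise. In both cases,
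\[
|k(x)-k(y)|\lesssim|x|^{1-d}\min\Bigl\{1,\frac{|x-y|}{|x|}\Bigr\}\le|x|^{1-d}\,\frac{\delta+|x-y|}{\delta+|x|}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
\emph{Uniqueness.} Let $\rho$ be the difference of two solutions, so that \eqref{eq:flux} holds with $F=0$ and $\rho^0=0$. Given $\eps>0$, write $\omega=\omega'+\omega''$ with $\|\omega'\|_{L^1(L^1)}\le\eps$ and $\omega''\in C_c^\infty((0,T)\times\rd)$. The field $k*\omega''$ has the bounded gradient $k*\nabla\omega''$, so it is Lipschitz in space with some constant $L_\eps$. By Lemma~\ref{lem:kernel}, condition \eqref{eq:g} holds for $u$ with
\[
g=L_\eps+C\,K_\delta*|\omega'|,
\]
where $C$ depends only on $d$ and $k$. The integral of $K_\delta$ over the unit ball is $|S^{d-1}|\,c_\delta(1)$, and $K_\delta\le1$ outside that ball. So Proposition~\ref{prop} and Fubini's theorem give
\[
\D(\rho(t))\lesssim(TL_\eps+\eps)\|\rho\|_{L^\infty(L^1)}+\eps\,c_\delta(1)\|\rho\|_{L^\infty(L^\infty)},
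\]
with a constant independent of $\eps$ and $\delta$. As $\delta\to0$ we have $c_\delta(1)\to\infty$, and since $\eps$ is arbitrary, $\D(\rho(t))/c_\delta(1)\to0$.

Let $\varphi\in C_c^\infty(\rd)$ with $|\varphi|\le\frac12$ and $|\nabla\varphi|\le1$. Since $c_\delta$ is increasing and concave, $c_\delta(1)\min\{1,r\}\le c_\delta(r)$, and so $\pm c_\delta(1)\varphi\in\A$. Thus $|\int\varphi\rho(t)\,dx|\le\D(\rho(t))/c_\delta(1)\to0$, and $\rho(t)=0$.

\medskip

\emph{Existence.} As in \cite{NSS}, we regularize and use the entropy. By linearity we may assume $\theta^0\ge0$. Choose nonnegative $\theta_n^0\in C_c^\infty(\rd)$ that converge to $\theta^0$ in $L^1$ and have uniformly bounded suprema and first moments. Extend $u$ by zero outside $(0,T)$ and mollify it in space and time. This gives fields $u_n\in C_b^\infty$ that converge to $u$ in $L^1((0,T)\times B_R(0))$ for every $R$. They are bounded in $L^1(L^1)+L^1(L^\infty)$, and $(\nabla\cdot u_n)^-$ is bounded in $L^1(L^\infty)$.

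For such data, classical parabolic theory \cite[Chapter IV]{LSU} provides smooth solutions $\theta_n\ge0$ of \eqref{eq:AD} that decay rapidly in space together with their derivatives. By conservation of mass and the maximum principle, $\theta_n$ is bounded in $L^\infty(L^1\cap L^\infty)$.

Let $w(x)=\sqrt{1+|x|^2}$ and $\beta(r)=r\log(r+\eps)$, where $0<\eps<1$. We have $|\nabla w|\le1$ and $\Delta w\le d$. For $r\geq0$, we have $\beta''(r)\ge1/(r+\eps)$ and $0\le r\beta'(r)-\beta(r)\le r$. Integration by parts therefore gives
\[
\frac d{dt}\int\bigl(\beta(\theta_n)+w\theta_n\bigr)dx+\kappa\int\frac{|\nabla\theta_n|^2}{\theta_n+\eps}\,dx\le\int\bigl((\nabla\cdot u_n)^-+|u_n|+\kappa d\bigr)\theta_n\,dx.
\]
The right-hand side is bounded in $L^1(0,T)$ uniformly in $n$. Integrate in time, using $\beta(r)\le r^2$ at time $0$ and $\beta(r)+wr\ge r\log r+wr\ge-e^{-w}$ at time $T$. Letting $\eps\to0$, we obtain
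\[
\sup_n\int_0^T\!\!\int\frac{|\nabla\theta_n|^2}{\theta_n}\,dx\,dt<\infty,
\]
with the convention $0/0=0$. By the Cauchy--Schwarz inequality and the bounds on $\theta_n$, the gradients $\nabla\theta_n$ are bounded in $(L^1\cap L^2)((0,T)\times\rd)$.

Along a subsequence, $\theta_n\to\theta$ weakly-$*$ in $L^\infty((0,T)\times\rd)$ and $\nabla\theta_n\to\nabla\theta$ weakly in $L^2((0,T)\times\rd)$. By lower semicontinuity of the norms, $\theta\in L^\infty(L^1\cap L^\infty)$ and $\nabla\theta\in L^1(L^1)$. The strong local convergence of $u_n$ lets us pass to the limit in the distributional formulation, so $\theta$ solves \eqref{eq:AD}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BC} F.~Bouchut and G.~Crippa, \emph{Lagrangian flows for vector fields with gradient given by a singular integral}, J. Hyperbolic Differ. Equ. 10 (2013), 235--282.

\bibitem{BOS} Y.~Brenier, F.~Otto and C.~Seis, \emph{Upper bounds on coarsening rates in demixing binary viscous liquids}, SIAM J. Math. Anal. 43 (2011), 114--134.

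\bibitem{CDL} G.~Crippa and C.~De Lellis, \emph{Estimates and regularity results for the DiPerna--Lions flow}, J. Reine Angew. Math. 616 (2008), 15--46.

\bibitem{CNSS} G.~Crippa, C.~Nobili, C.~Seis and S.~Spirito, \emph{Eulerian and Lagrangian solutions to the continuity and Euler equations with $L^1$ vorticity}, SIAM J. Math. Anal. 49 (2017), 3973--3998.

\bibitem{DL} R.~J. DiPerna and P.-L. Lions, \emph{Ordinary differential equations, transport theory and Sobolev spaces}, Invent. Math. 98 (1989), 511--547.

\bibitem{FP} N.~Fournier and B.~Perthame, \emph{Transport distances for PDEs: the coupling method}, EMS Surv. Math. Sci. 7 (2020), 1--31.

\bibitem{Haj} P.~Haj{\l}asz, \emph{Sobolev spaces on an arbitrary metric space}, Potential Anal. 5 (1996), 403--415.

\bibitem{Jabin} P.-E. Jabin, \emph{Differential equations with singular fields}, J. Math. Pures Appl. 94 (2010), 597--621.

\bibitem{LSU} O.~A. Ladyzhenskaya, V.~A. Solonnikov and N.~N. Ural'tseva, \emph{Linear and Quasilinear Equations of Parabolic Type}, American Mathematical Society, 1968.

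\bibitem{LL} H.~Li and D.~Luo, \emph{Quantitative stability estimates for Fokker--Planck equations}, J. Math. Pures Appl. 122 (2019), 125--163.

\bibitem{LM} H.~Li and L.~Mu, \emph{Well-posedness and quantitative stability for degenerate Fokker--Planck equations with rough coefficients}, preprint (2026), arXiv:2611.01894.

\bibitem{NPS} L.~Natile, M.~A. Peletier and G.~Savar\'e, \emph{Contraction of general transportation costs along solutions to Fokker--Planck equations with monotone drifts}, J. Math. Pures Appl. 95 (2011), 18--35.

\bibitem{NS} V.~Navarro-Fern\'andez and A.~Schlichting, \emph{Error estimates for a finite volume scheme for advection-diffusion equations with rough coefficients}, ESAIM Math. Model. Numer. Anal. 57 (2023), 2131--2158.

\bibitem{NSS} V.~Navarro-Fern\'andez, A.~Schlichting and C.~Seis, \emph{Optimal stability estimates and a new uniqueness result for advection-diffusion equations}, Pure Appl. Anal. 4 (2022), 571--596; arXiv:2102.07759.

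\bibitem{Seis17} C.~Seis, \emph{A quantitative theory for the continuity equation}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 34 (2017), 1837--1850.

\bibitem{Stein} E.~M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

\bibitem{Villani} C.~Villani, \emph{Topics in Optimal Transportation}, American Mathematical Society, 2003.

\bibitem{Wild} E.~Wild, \emph{On Boltzmann's equation in the kinetic theory of gases}, Proc. Cambridge Philos. Soc. 47 (1951), 602--609.

\end{thebibliography}

\end{document}
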